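# The Leidenfrost temperature as a bifurcation of the contact line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Above the *Leidenfrost temperature* $T_L$, a liquid cannot remain in contact with a hot solid. We obtain such a temperature from the structure of the contact line. The vapor produced near this line escapes through a wedge, and its overpressure raises the apparent contact angle. At first order in the superheat, we solve the coupled flow and heat problem exactly for every contact angle. For a nonlinear model that reproduces both this result and lubrication theory, we prove that a steady contact line exists below a temperature $T_L$ and does not exist above it. The proof holds for every convex saturation curve and every contact angle. It gives explicit bounds on $T_L$, with no molecular length and no adjustable parameter. For water and a contact angle of $90^\circ$, the bounds are $178$ and $237\,^\circ$C when the saturation curve is linearized. With the real curve, the lower bound becomes $146\,^\circ$C.

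## I. Introduction

A drop of water placed on a plate at $120\,^\circ$C wets it and boils away. On a much hotter plate, the drop floats on its own vapor and survives for a minute or more [1]. Two thresholds must be distinguished. Harvey *et al.* [2] observed that the vapor film forms at $190\pm20\,^\circ$C on polished aluminum and at $240\pm30\,^\circ$C on nickel-coated copper, whereas a film already formed can persist down to $140\,^\circ$C. This paper concerns the formation threshold.

The transition has been attributed to the limit of superheat of the liquid [3], to thermocapillary [4] and inertial [5] instabilities of the film, and to roughness combined with cooling of the solid [6]. Two theories are closest to our aim.

Gavrilyuk and Gouin [7] describe a one-dimensional vapor layer as a van der Waals–Korteweg fluid. They hypothesize that the transition occurs when the capillary part of the pressure changes sign. For water they find $185$ or $204\,^\circ$C, depending on which of two nearly identical fits of the latent heat is used. Wettability does not enter their model, and other liquids are left for future work.

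Zhao and Patankar [8] include wettability through the linear stability of a flat film under van der Waals attraction. Their critical superheat is proportional to the film thickness, which they set equal to a molecular distance of about one nanometer. For wetting liquids they replace this input by an empirical constant.

We consider a different thought experiment. The liquid touches part of an ideal hot wall, and we ask whether the edge of the wetted region can be at rest. We show that it cannot when the wall is too hot. The threshold then follows from the equations, and neither a sign criterion nor a microscopic cutoff has to be supplied.

Several ingredients are known. Vapor recoil at a contact line has been proposed as the cause of the critical heat flux [9,10]. The dependence of the saturation temperature on pressure removes the contact-line singularity in thin *liquid* wedges [11,12]. Viscous pressure in a gas wedge destroys a *moving* contact line during air entrainment [13]. To our knowledge, the threshold for a motionless line driven by the viscous flow of its own vapor, and Properties 1 and 2 below, are new.

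Section II presents the interface conditions and the scales. Section III gives the exact solution at small superheat. Sections IV and V introduce the nonlinear equations and state the bifurcation result. Section VI gives numerical values and discusses their range of validity. A conclusion follows, and the proofs are in Appendices A, B and C.

## II. The saturation curve and the interface conditions

A flat, smooth wall is held at temperature $T_w$. A pure liquid and its vapor meet on it along a straight line, with Young angle $\theta\in(0,\pi)$ measured in the liquid. The angle on the vapor side is $\alpha_0=\pi-\theta$. The ambient pressure is $p_0$, and the corresponding boiling temperature is $T_0<T_w$.

We make the following assumptions.

- Heat is transported by conduction, with conductivities $k_l$ in the liquid and $k_v$ in the vapor. These, the surface tension $\gamma$ and the latent heat $L$ are constant.
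- The liquid, much denser and more viscous than the vapor, is at rest at pressure $p_0$.
- The vapor is in Stokes flow, with no tangential velocity on the wall or on the interface. Its viscosity is proportional to the absolute temperature and equals $\mu$ at $T_0$.
- The interface is in local equilibrium. Where its temperature is $T_i$, the vapor pressure is the saturation pressure $p_s(T_i)$.

The Clapeyron relation is

$$p_s'(T)=\rho_v L/T, \tag{1}$$

where $\rho_v$ is the vapor density, equal to $\rho_0$ at $T_0$. Let $s$ be the arc length along the interface, $\alpha$ its local inclination on the vapor side, $v$ the normal velocity of the vapor and $q$ the heat flux received from both phases. Then

$$\gamma\,\frac{d\alpha}{ds}=-\big(p_s(T_i)-p_0\big),\qquad \rho_v L\,v=q. \tag{2}$$

Along the interface, $T_i$ goes from $T_w$ at the contact line to $T_0$ far from it. There $\alpha$ tends to a limit $\alpha_\infty$, and $\theta_\infty=\pi-\alpha_\infty$ is the apparent contact angle.

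These equations define one length and one temperature:

$$\ell=\frac{\sqrt{\mu k_lT_0}}{\rho_0L},\qquad \Theta=\gamma\sqrt{\frac{T_0}{\mu k_l}}. \tag{3}$$

We measure lengths in units of $\ell$, pressures in units of $\gamma/\ell$ and velocities in units of $\gamma/\mu$. We set

$$\varepsilon=\frac{T_w-T_0}{\Theta},\quad u=\frac{T_i-T_0}{\Theta},\quad \kappa=\frac{k_v}{k_l},\quad \Pi(u)=\frac{\ell}{\gamma}\big(p_s(T_i)-p_0\big). \tag{4}$$

By Eq. (1), $g=\Pi'$ satisfies $g(0)=1$. No particular equation of state is needed. We assume only that, for some constant $\beta$,

$$0\le g'(u)\le\beta\,g(u). \tag{5}$$

The curve is continued beyond the range of interest so that this holds for all $u\geq0$. The case $\beta=0$ is the linearized saturation curve.

With a linearized curve and constant vapor properties, the two-dimensional problem contains only $\varepsilon$, $\theta$ and $\kappa$. Any critical superheat is therefore $\Theta$ times a function of $\theta$ and $\kappa$. The vapor density and the latent heat have dropped out.

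## III. Exact solution at small superheat

At leading order in $\varepsilon$, the interface is straight and $g=1$. Both $u$ and the overpressure on the interface equal $\varepsilon P(r)$, where $r$ is the distance to the contact line. The function $P$ couples the Laplace equation in two wedges to the Stokes equations in one of them. Define

$$S_0=\frac{2(\alpha+\sin\alpha\cos\alpha)}{\alpha^2-\sin^2\alpha},\qquad D_0=\frac1{\pi-\alpha}+\frac{\kappa}{\alpha},\qquad G(\alpha)=\sqrt{S_0D_0}. \tag{6}$$

**Property 1.** *For every Young angle, the linear problem has an explicit solution with $P(0)=1$, $P(\infty)=0$ and $\int_0^\infty P\,dr=\frac\pi2G(\alpha_0)$. Hence, at first order in $\varepsilon$,*

$$\theta_\infty-\theta=\frac\pi2\,G(\alpha_0)\,\varepsilon. \tag{7}$$

The solution is constructed in Appendix A, without any small-slope approximation. Equation (7) follows by integrating Eq. (2).

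Heating thus closes the vapor wedge. Since $G$ diverges as $\alpha\to0$, a narrower wedge is closed more strongly. This feedback produces the threshold.

## IV. Dimensionless equations of the curved interface

Let $h$ be the distance from a point of the interface to the plane of the wall.

**Thin vapor wedge.** When $\alpha\ll\kappa$ and $\alpha\ll1$, lubrication theory applies and the heat arrives through the vapor. Equation (1) and the viscosity law show that the ratio of density to viscosity is $g$ times its value at $T_0$. With $x$ along the wall, the mass flow rate $Q$ satisfies

$$Q=-\frac{g^2h^3}{12}\frac{du}{dx},\qquad \frac{dQ}{dx}=\frac{\kappa(\varepsilon-u)}{h}. \tag{8}$$

We put $J=Q\sqrt{12/\kappa}$ and take $h$ as the independent variable. Together with Eq. (2), this gives

$$
\frac{dJ}{dh}=\Lambda(\alpha)\,\frac{\varepsilon-u}{h},\qquad
\frac{du}{dh}=-\Lambda(\alpha)\,\frac{J}{g(u)^2h^3},\qquad
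\frac{d\cos\alpha}{dh}=\Pi(u),
\tag{9}
$$

with $\Lambda=\sqrt{12\kappa}/\alpha$. The third equation is exact at any slope.

**Finite angles.** We keep system (9) and take

$$\Lambda(\alpha)=G(\alpha)\sin\alpha. \tag{10}$$

This is a closure, in the spirit of generalized lubrication theory [14]. It treats the interface locally as a straight wedge and neglects corrections involving $h\,d\alpha/dh$. Within the form (9), the choice (10) is forced by Property 1.

Indeed, for $g=1$ and constant $\Lambda$, the first two equations have the solution

$$\varepsilon-u=\varepsilon\,zK_1(z),\qquad J=\varepsilon\Lambda K_0(z),\qquad z=\Lambda/h,$$

where $K_0$ and $K_1$ are modified Bessel functions. Profiles of this kind are known for thin liquid wedges [11]. Here $\int_0^\infty u\,dh=\frac\pi2\varepsilon\Lambda$, which agrees with Eq. (7) precisely when Eq. (10) holds.

Moreover, Eq. (10) reduces to $\sqrt{12\kappa}/\alpha$ as $\alpha\to0$. The model therefore gives the exact apparent angle at first order in $\varepsilon$ for all angles, and it is the fully nonlinear lubrication model for thin wedges.

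We call *contact solution* a solution of system (9) on $0<h<\infty$ in which $J>0$, $u$ decreases, and

$$(J,u,\alpha)\to(0,\varepsilon,\alpha_0)\ \text{ as }h\to0,\qquad u\to0,\ \ \alpha\to\alpha_\infty>0\ \text{ as }h\to\infty. \tag{11}$$

The condition $\alpha_\infty>0$ says that the wedge stays open, so that it can be joined to a macroscopic drop or bubble.

## V. The bifurcation

### A. Main result

Define the two explicit numbers

$$\varepsilon_-=\frac2\pi\max_{0<\alpha<\alpha_0}\frac{\cos\alpha-\cos\alpha_0}{G(\alpha)\sin\alpha},\qquad
\varepsilon_+=\frac2\pi\int_0^{\alpha_0}\frac{d\alpha}{G(\alpha)}. \tag{12}$$

**Property 2.** *Let $0<\theta<\pi$ and $\kappa>0$, and let the saturation curve satisfy Eq. (5). There is a number $\varepsilon_L\in(0,\infty)$ such that a contact solution exists for every $0<\varepsilon<\varepsilon_L$ and none exists for $\varepsilon>\varepsilon_L$. This number is a nonincreasing function of $\theta$, and*

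$$\varepsilon_L\Big(1+\frac{\beta\varepsilon_L}{2}\Big)\ge\varepsilon_-,\qquad \varepsilon_L\le\varepsilon_+. \tag{13}$$

*Furthermore, every contact solution satisfies*

$$\int_{\alpha_\infty}^{\alpha_0}\frac{d\alpha}{G(\alpha)}\ge\frac\pi2\,\varepsilon. \tag{14}$$

Appendix B proves the existence statements and the lower bound. Appendix C proves inequality (14) and the upper bound.

We identify the Leidenfrost temperature with

$$T_L=T_0+\varepsilon_L\,\gamma\sqrt{\frac{T_0}{\mu k_l}}. \tag{15}$$

Above $T_L$, no wetted region with a straight edge can be held at rest by capillarity, whatever its apparent angle. The bifurcation is this disappearance of all steady contact solutions. We do not determine its local normal form, or whether a solution exists at $T_L$ itself.

### B. Consequences

**Role of the equation of state.** For a linearized saturation curve, $\varepsilon_-\le\varepsilon_L\le\varepsilon_+$. The upper bound does not depend on the saturation curve at all.

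**Nearly nonwetting walls.** As $\theta\to\pi$, one has $G\sim\sqrt{12\kappa}/\alpha^2$, and the term in $\beta$ becomes negligible. Equations (12) and (13) then give a cubic law:

$$T_L-T_0=C\,\gamma\sqrt{\frac{T_0}{\mu k_v}}\,(\pi-\theta)^3,\qquad \frac1{9\pi}-o(1)\le C\le\frac1{3\sqrt3\,\pi}+o(1). \tag{16}$$

In this limit the closure is not needed. The relevant gap, $\ell\sqrt{12\kappa}/\alpha_0$, also becomes large compared with the mean free path, and the Reynolds number tends to zero.

Equation (16) differs from the law of Ref. [8], in which the superheat is proportional to $(1+\cos\theta)^2$ and to a molecular distance.

**Hysteresis.** A film with no contact line is not constrained by Property 2. Its survival below $T_L$, as observed in Ref. [2], is compatible with our result.

## VI. Numerical values

### A. Water at atmospheric pressure

We use the following rounded handbook values, in SI units:

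$$T_0=373.15,\quad \gamma=0.0589,\quad \mu=1.22\times10^{-5},\quad k_l=0.677,\quad k_v=0.0246.$$

They give $\Theta\approx396$ K and $\kappa\approx0.036$. With $\rho_0=0.598$ and $L=2.256\times10^6$, one finds $\ell\approx41$ nm. The ratio $p_s''/p_s'$ is about $0.030\ \mathrm{K^{-1}}$ at $T_0$ and decreases over the range of interest, so we take $\beta=0.030\ \mathrm{K^{-1}}\times\Theta$.

For $\alpha=15^\circ,30^\circ,\dots,90^\circ$, Eq. (6) gives

$$1/G=0.056,\ 0.167,\ 0.311,\ 0.478,\ 0.661,\ 0.841.$$

For $\theta=90^\circ$, Simpson's rule yields $\varepsilon_+\approx0.347$, and the choice $\alpha=45^\circ$ yields $\varepsilon_-\approx0.198$. The other rows of Table I are obtained in the same way.

| $\theta$ | $\varepsilon_-$ | $\varepsilon_+$ | Lower bound, real curve | Lower bound, linearized curve | Upper bound |
|---|---|---|---|---|---|
| $150^\circ$ | 0.014 | 0.022 | 105 | 105 | 109 |
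| $120^\circ$ | 0.078 | 0.126 | 123 | 131 | 150 |
| $90^\circ$ | 0.198 | 0.347 | 146 | 178 | 237 |
| $60^\circ$ | 0.351 | 0.672 | 168 | 239 | – |
| $30^\circ$ | 0.490 | 1.01 | 185 | 294 | – |

*Table I. Bounds (13) on $T_L$ for water, in degrees Celsius. A dash means that the bound exceeds the limit of superheat, about $300\,^\circ$C, beyond which contact is lost by nucleation in any case.*

A wall with no preference for either phase, $\theta=90^\circ$, is the closest counterpart of the ideal wall of Ref. [7]. Its interval contains both values obtained there, and it overlaps both formation temperatures measured in Ref. [2].

The table also agrees with the range quoted in Ref. [8], from $145\,^\circ$C on hydrophobic walls to $300\,^\circ$C on hydrophilic ones. Nothing has been fitted to these data.

The bounds are insensitive to the input. A 3% error in $\gamma$, $\mu$ or $k_l$ changes the bounds on the superheat by at most about 3%. In Ref. [7], a similar change in the slope of $L(T)$ changes the superheat by more than 20%.

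### B. Other liquids and range of validity

For another liquid or pressure, only $\Theta$, $\kappa$ and $\beta$ have to be recalculated. For example, nitrogen at atmospheric pressure has $T_0=77.4$, $\gamma=0.0089$, $\mu=5.4\times10^{-6}$ and $k_l=0.145$, so that $\Theta\approx88$ K. For such strongly wetting liquids, only the lower bound is informative.

Property 2 is a theorem about system (9), and that system is approximate at ordinary contact angles. For water near $\theta=90^\circ$, the length $\ell$ is comparable to the mean free path and the vapor Reynolds number is of order one. The surface tension also falls by about one third between $100$ and $200\,^\circ$C. Slip, kinetic resistance, recoil and thermocapillarity can therefore change the numerical factor in Eq. (15). Roughness and cooling of the wall are not described.

In particular, our intervals are wider than the 5% error reported for the calibrated correlation of Ref. [8]. What is gained is a threshold that is proved to exist and is bounded without calibration.

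## VII. Conclusion

We have studied the contact line of a volatile liquid on a superheated wall. The first result is the exact formula (7) for the increase of the apparent angle caused by the escaping vapor.

The second is a proof, for the nonlinear model (9), that steady contact ceases at a well-defined temperature. It applies to every convex saturation curve and every contact angle. The critical superheat has the scale $\gamma\sqrt{T_0/(\mu k_l)}$, obeys the bounds (13), and vanishes as $(\pi-\theta)^3$ on nonwetting walls.

Natural next steps are to include gas-kinetic and thermocapillary effects, and to study the motion of the line above $T_L$.

## Appendix A: Exact solution in a wedge

In this appendix $\alpha=\alpha_0$.

### 1. Elementary solutions

Let $w=(T_w-T)/(T_w-T_0)$. It vanishes on the wall and equals $1-P$ on the interface. In a wedge of angle $\theta$, the harmonic function that vanishes on the wall and equals $r^\nu$ on the interface is $r^\nu\sin\nu\varphi/\sin\nu\theta$. Adding the fluxes from the two phases, we find that $w=r^\nu$ produces the velocity $v=D(\nu)r^{\nu-1}$, where

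$$D(\nu)=\nu\cot\nu\theta+\kappa\nu\cot\nu\alpha .$$

For the vapor we use the classical corner flows [15]. Put $a=\lambda+1$ and $b=\lambda-1$. The stream function $r^{a}f(\varphi)$, with

$$f=A(\cos a\varphi-\cos b\varphi)+B\Big(\frac{\sin a\varphi}{a}-\frac{\sin b\varphi}{b}\Big),$$

satisfies the conditions on the wall $\varphi=0$. Its pressure is $4\lambda r^{b}\big(A\sin b\varphi-(B/b)\cos b\varphi\big)$.

A normal injection $v=r^\lambda$ with no slip requires $af(\alpha)=1$ and $f'(\alpha)=0$. Hence

$$(A,B)=\frac{1-\lambda}{4(\sin^2\lambda\alpha-\lambda^2\sin^2\alpha)}\,\big(\cos a\alpha-\cos b\alpha,\ \ a\sin a\alpha-b\sin b\alpha\big).$$

The normal viscous stress vanishes on the interface, by incompressibility and the no-slip condition. The pressure there is $S(\lambda)r^{\lambda-1}$, where

$$S(\lambda)=\frac{\lambda(\sin2\lambda\alpha+\lambda\sin2\alpha)}{\sin^2\lambda\alpha-\lambda^2\sin^2\alpha}.$$

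Both $S$ and $D$ are even. They are positive on the imaginary axis, grow linearly along it, and are analytic and nonzero in a strip around it. Their values at zero are $S_0$ and $D_0$.

### 2. A difference equation

We use a standard device of wedge diffraction [16]. For $E=S$ or $D$, and $|\mathrm{Re}\,\lambda|<1$, define

$$\ln U_E(\lambda)=-\frac12\int_0^\infty\frac{\sin\pi\lambda}{\cos\pi\lambda+\cosh\pi\tau}\,\ln E(i\tau)\,d\tau .$$

The kernel equals $\frac12\big[\tan\frac\pi2(\lambda-i\tau)+\tan\frac\pi2(\lambda+i\tau)\big]$. It has period 2, and its poles reach the path of integration when $\mathrm{Re}\,\lambda=\pm1$. The Plemelj formula gives, for imaginary $\lambda$,

$$U_E(\lambda-1)=E(\lambda)\,U_E(\lambda+1). \tag{A1}$$

This relation continues $U_E$ slightly beyond the closed strip. On the edges of the strip, $|U_E(\pm1+i\tau)|=E(i\tau)^{\mp1/2}$, so $U_E$ grows at most algebraically. Since $\ln U_E$ is odd,

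$$U_E(0)=1,\qquad U_E(\pm1)=E(0)^{\mp1/2}. \tag{A2}$$

### 3. The coupled problem

For small $\delta>0$, set

$$W(\nu)=\frac{\pi\,U_S(\nu)\,U_D(\nu+1)}{2\,U_D(1)\sin(\pi\nu/2)},\qquad w(r)=\frac1{2\pi i}\int_{\mathrm{Re}\,\nu=\delta}W(\nu)\,r^\nu d\nu .$$

The integral converges exponentially, and $w\to0$ as $r\to0$. In the strip $-1-\delta\le\mathrm{Re}\,\nu\le\delta$, the only pole of $W$ is $\nu=0$, with residue 1. Therefore

$$P=1-w=-\frac1{2\pi i}\int_{\mathrm{Re}\,\nu=-1}W(\nu)\,r^\nu d\nu=O(r^{-1-\delta}). \tag{A3}$$

The evaporation velocity is $v=\frac1{2\pi i}\int D(\nu)W(\nu)r^{\nu-1}d\nu$. By Eq. (A1),

$$D(\nu)W(\nu)=\frac{\pi\,U_S(\nu)\,U_D(\nu-1)}{2\,U_D(1)\sin(\pi\nu/2)}.$$

This is regular for $0<\mathrm{Re}\,\nu\le1$, so the path can be moved to $\mathrm{Re}\,\nu=1$. On that line, Eq. (A1) gives

$$S(\nu-1)D(\nu)W(\nu)=-W(\nu-2).$$

The Stokes pressure generated by $v$ is thus exactly the function (A3), which is the condition of local equilibrium. Finally, Mellin inversion and Eq. (A2) give

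$$\int_0^\infty P\,dr=-W(-1)=\frac\pi2\,\frac{U_S(-1)}{U_D(1)}=\frac\pi2\sqrt{S_0D_0}.$$

This proves Property 1.

## Appendix B: Existence of contact solutions

### 1. The function $\Lambda$ is decreasing

Write $\Lambda^2=\sigma\,[1/(\pi-\alpha)+\kappa/\alpha]$, with $\sigma=S_0\sin^2\alpha$. It suffices to show that $-\sigma'/\sigma\geq1/(\pi-\alpha)$. With $N=\alpha+\sin\alpha\cos\alpha$,

$$-\frac{\sigma'}{\sigma}=\frac{2(1/\alpha-\cot\alpha)}{1-\sin^2\alpha/\alpha^2}-\frac{2\cos^2\alpha}{N}.$$

- For $\alpha\le\pi/2$, one has $1-\alpha\cot\alpha\ge\alpha^2/3\ge1-\sin^2\alpha/\alpha^2$, so the first fraction is at least $2/\alpha$. Since $N\ge\alpha(1+\cos^2\alpha)$, the second is at most $1/\alpha$. The difference is at least $1/\alpha\ge1/(\pi-\alpha)$.
- For $\alpha\geq\pi/2$, put $\phi=\pi-\alpha$. The first fraction is at least $2/\pi+2\cot\phi$. Since $N\ge\pi/2$, the second is at most $2\cos^2\phi\le\cot\phi$. The difference is at least $2/\pi+\cot\phi\ge1/\phi$, because $1/\phi-\cot\phi$ increases to $2/\pi$ on $(0,\pi/2]$.

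### 2. An order-preserving formulation

We take $u$ as the independent variable and $h(u)$ as the unknown. For a positive function $h$ on $(0,\varepsilon)$, continuous and bounded on each interval $[u,\varepsilon)$, define

$$J[h](u)^2=2\int_u^\varepsilon(\varepsilon-t)\,g^2h^2\,dt,\qquad F[h](u)=\Pi(u)h(u)+\int_u^\varepsilon g\,h\,dt .$$

Call $h$ *admissible* if $\sup F[h]<1-\cos\alpha_0$. For admissible $h$, define $\alpha[h]$ by $\cos\alpha[h]=\cos\alpha_0+F[h]$, and put

$$\mathcal T[h](u)=\left(\int_0^u\frac{2g^2\,dt}{\Lambda(\alpha[h])\,J[h]}\right)^{-1/2}. \tag{B1}$$

System (9) is equivalent to

$$\frac{d(J^2)}{du}=-2(\varepsilon-u)g^2h^2,\qquad \frac{d(h^{-2})}{du}=\frac{2g^2}{\Lambda J},\qquad \frac{d\cos\alpha}{du}=\Pi\,\frac{dh}{du}.$$

Every contact solution is therefore an admissible fixed point of $\mathcal T$.

Conversely, an admissible fixed point is $C^1$, has a negative derivative, and satisfies $h(0^+)=\infty$. Near $u=\varepsilon$ one has $J=O(\varepsilon-u)$, so the integral in Eq. (B1) diverges and $h\to0$. The inverse function is then a contact solution.

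Increasing $h$ increases $J$ and $F$. It decreases $\alpha$, and so increases $\Lambda$. Hence $\mathcal T$ *preserves order*, and monotone iteration [17] can be used.

**Lemma.** *Suppose that $\bar h$ is admissible, that $\mathcal T[\bar h]\le\bar h$, and that $\bar h\ge c(\varepsilon-u)$ for some $c>0$. Then a contact solution exists.*

*Proof.* Let $h_*=\eta(\varepsilon-u)$ with $0<\eta\le c$. Since $g\ge1$, we have $J[h_*]\ge\eta(\varepsilon-u)^2/\sqrt2$. Since $\Lambda\ge\Lambda(\alpha_0)$, it follows that

$$\mathcal T[h_*]^2\ge\frac{\eta\,\Lambda(\alpha_0)(\varepsilon-u)}{2\sqrt2\,g(\varepsilon)^2}\ge h_*^2$$

when $\eta$ is small enough. The iterates $\mathcal T^n[\bar h]$ thus decrease, remain admissible and stay above $h_*$. By dominated convergence, their limit is an admissible fixed point. ∎

### 3. The threshold

Suppose that a contact solution $h$ exists for $(\varepsilon',\alpha_0')$. Let $\varepsilon<\varepsilon'$ and $\alpha_0\ge\alpha_0'$. The restriction of $h$ to $(0,\varepsilon)$ is bounded below by a positive constant.

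Passing to $(\varepsilon,\alpha_0)$ decreases $J[h]$, $F[h]$ and $\Lambda(\alpha[h])$. The restriction is therefore admissible and satisfies $\mathcal T[h]\le h$. By the Lemma, a contact solution exists for $(\varepsilon,\alpha_0)$.

The values of $\varepsilon$ for which a solution exists thus form an interval starting at zero. Its endpoint $\varepsilon_L$ is nondecreasing in $\alpha_0$, that is, nonincreasing in $\theta$.

### 4. The lower bound

Let $\alpha_1$ realize the maximum in Eq. (12), and suppose that $\varepsilon(1+\beta\varepsilon/2)\le\varepsilon_-$. Define $z(u)\in(0,\infty)$ by $\varepsilon-u=\varepsilon zK_1(z)$, so that $du=\varepsilon zK_0\,dz$. Take

$$\bar h=\frac{m}{g(u)\,z},\qquad m=\Lambda(\alpha_1)\Big(1+\frac{\beta\varepsilon}2\Big).$$

Since $z^2K_1$ is bounded, $\bar h\ge c(\varepsilon-u)$ for some $c>0$. Since $K_0'=-K_1$, we have $J[\bar h]=m\varepsilon K_0(z)$.

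By convexity, $\Pi\le ug$. As $z$ increases with $u$,

$$F[\bar h]\le m\int_0^\varepsilon\frac{dt}{z}=m\varepsilon\int_0^\infty K_0\,dz=\frac\pi2m\varepsilon\le\cos\alpha_1-\cos\alpha_0 .$$

Thus $\bar h$ is admissible and $\Lambda(\alpha[\bar h])\le\Lambda(\alpha_1)$.

The maximum of $z^2K_0(z)$ is about $0.48$, which is less than $1/2$. For $t<u$, with $\zeta=z(t)$, this gives $u-t\le\frac\varepsilon2\ln(z/\zeta)$. By Eq. (5), $g(t)^2\ge g(u)^2(\zeta/z)^{\beta\varepsilon}$. Consequently,

$$\mathcal T[\bar h]^{-2}\ge\frac{g(u)^2}{m\Lambda(\alpha_1)}\int_0^z2\zeta\Big(\frac\zeta z\Big)^{\beta\varepsilon}d\zeta=\frac{g(u)^2z^2}{m^2}=\bar h^{-2}.$$

The Lemma provides a contact solution. This proves the first inequality in (13), and in particular $\varepsilon_L>0$.

## Appendix C: Nonexistence at high temperature

Consider any contact solution. Along it, $\Lambda$ is bounded and increases with $h$, while $g$ is nonincreasing in $h$. Define

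$$z(h)=\int_h^\infty\frac{\Lambda}{g}\,\frac{dh'}{h'^2},\qquad H=\frac{gh}{\Lambda},\qquad y=\frac{du}{dz}=\frac{J}{gh}>0 .$$

The variable $z$ covers $(0,\infty)$. Since $\Lambda/g$ increases with $h$, we have $z\ge1/H$. System (9) gives $dJ/dz=-gh(\varepsilon-u)$ and $d\ln h/dz=-H$, whence

$$\frac{dy}{dz}=-(\varepsilon-u)+Hy-\frac{g'(u)}{g(u)}\,y^2.$$

We thus have two inequalities:

$$Hy\ge\frac{dy}{dz}+\varepsilon-u,\qquad Hy\ge\frac yz. \tag{C1}$$

The third equation of (9), Fubini's theorem and the monotonicity of $\Lambda$ give

$$\int_{\alpha_\infty}^{\alpha_0}\frac{d\alpha}{G}=\int_0^\infty\frac{\Pi}{\Lambda}\,dh=\int_0^\varepsilon g(u)\int_0^{h(u)}\frac{dh'}{\Lambda}\,du\ \ge\int_0^\infty Hy\,dz. \tag{C2}$$

Now introduce

$$X(z)=\int_0^{\pi/2}\big(1-e^{-z\sin\varphi}\big)\,d\varphi .$$

It satisfies $X(0)=0$ and $0\le X'\le1$. Integration by parts gives $z\int_0^{\pi/2}\cos^2\varphi\,e^{-z\sin\varphi}d\varphi=1-X'$, and therefore

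$$X-X''+\frac{1-X'}{z}=\frac\pi2. \tag{C3}$$

Multiply the first inequality in (C1) by $X'$ and the second by $1-X'$. Add them, and integrate by parts over $[z_1,z_2]$. By Eq. (C3),

$$\int_{z_1}^{z_2}Hy\,dz\ge\Big[X'y+X(\varepsilon-u)\Big]_{z_1}^{z_2}+\frac\pi2\int_{z_1}^{z_2}y\,dz .$$

The boundary term at $z_2$ is nonnegative. The one at $z_1$ tends to zero as $z_1\to0$, because $J=O(\ln h)$ as $h\to\infty$. Since $\int_0^\infty y\,dz=\varepsilon$, we obtain $\int_0^\infty Hy\,dz\ge\pi\varepsilon/2$.

Together with Eq. (C2), this is inequality (14). As $\alpha_\infty>0$, it implies $\varepsilon<\varepsilon_+$ and completes the proof of Property 2.
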